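\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PC}{\mathsf{C}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\begin{document}

\title[Theta functions from Hirota's soliton conditions]{Theta functions from Hirota's soliton conditions:\\ Coulomb gases, periodic waves and Hietarinta's equation}
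\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K10; Secondary 37K20, 37K35, 14K25, 60B20}
\keywords{Hirota bilinear method; $N$-soliton condition; Riemann theta function; $N$-periodic wave; Coulomb gas; Hietarinta's equation; Lax pair}

\begin{abstract}
A bilinear equation $P(D)f\cdot f=0$ is integrable in Hirota's sense if it has $N$-soliton solutions for every $N$. We prove that this property alone forces the existence of finite-gap solutions of every genus. On a simple non-hyperplane component of the dispersion variety, the generic $N$-soliton solution of a nonlinear equation of this kind is the limit of a holomorphic family of solutions built from Riemann theta functions of genus $N$, in which the momenta, the phases and $N$ further parameters are free. No Lax pair or algebraic curve is assumed, the degree and the number of variables are arbitrary, and the result extends to lattice equations. The theta function arises as the planar limit of a Coulomb gas of solitons. For the four nonlinear families of Hietarinta's list we deduce that the overdetermined system of Nakamura, Hirota and Ito for $N$-periodic waves is solvable for every $N$. We also find a Lax pair and a B\"acklund transformation for the quartic equation discovered by Hietarinta in 1987, the one family of the four for which these were missing.
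\end{abstract}

\maketitle

\section{Introduction}

\subsection{Solitons and periodic waves}
Let $P$ be an even polynomial on $\C^s$, $s\ge2$, with $P(0)=0$, and let $V(P)$ be its zero set. The multisoliton solutions of $P(D)f\cdot f=0$ are controlled by the phase factors and the sign sums
\begin{equation}\label{eq:SN}
A(p,p'):=-\frac{P(p-p')}{P(p+p')},\qquad
S_M[P]:=\sum_{\sigma\in\{\pm1\}^M}P\Bigl(\sum_a\sigma_ap_a\Bigr)\prod_{a<b}\sigma_a\sigma_bP(\sigma_ap_a-\sigma_bp_b);
\end{equation}
see \cite{Hirota,Zhang}. As in \cite{Shi1}, $P$ is called \emph{Hirota integrable} on an irreducible component $V$ of $V(P)$ if $S_M[P]$ vanishes on $V^M$ for every $M$. The component is \emph{simple} if $P$ vanishes to order one along it.

The soliton conditions are used as a test for integrability because the equations which pass it are expected to possess the other structures of soliton theory. We consider two of these structures: finite-gap solutions and Lax pairs. For $q\in\C^N$ and nonzero numbers $\alpha_{ij}$, $i<j$, put
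\begin{equation}\label{eq:theta}
\vartheta(\eta;q,\alpha):=\sum_{m\in\Z^N}w(m;q,\alpha)\,e^{m\cdot\eta},\qquad
w(m;q,\alpha):=\prod_iq_i^{m_i(m_i-1)/2}\prod_{i<j}\alpha_{ij}^{m_im_j}.
\end{equation}
For small $q_i\neq0$ this is, after an affine change of the argument, the Riemann theta function of genus $N$ whose period matrix $\Omega$ satisfies $e^{2\pi\mathrm i\Omega_{ii}}=q_i$ and $e^{2\pi\mathrm i\Omega_{ij}}=\alpha_{ij}$. For $q=0$ only the terms with $m\in\{0,1\}^N$ remain, and they form Hirota's $N$-soliton expression. Thus theta-function solutions degenerate to solitons. The question is whether the converse holds: \emph{does every Hirota integrable equation have theta-function solutions of every genus?}

\subsection{What was known}
\emph{Equations with a Lax pair.} Theta-function solutions of arbitrary genus are classical for the Korteweg--de Vries equation and for the KP and BKP hierarchies \cite{IM,Krichever,DJKM}, and their degeneration to solitons is well understood \cite{Mumford,Kodama}. These constructions start from a linear problem or from a spectral curve, neither of which is supplied by \eqref{eq:SN}.

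\emph{Nakamura's equations.} Nakamura \cite{Nakamura} substituted \eqref{eq:theta} directly into $(P(D)+c_0)f\cdot f=0$, where $c_0$ is a constant of integration. This gives $2^N$ equations for $1+N(N+1)/2$ unknowns, namely $c_0$, the $N$ frequencies and the $\alpha_{ij}$. For $N\le2$ the two numbers agree and no integrability is needed. For $N\ge3$ the system is overdetermined. Hirota and Ito \cite{HI} examined the case $N=3$ numerically and raised the question of its solvability for bilinear soliton equations in general (see the account in \cite{ZHS2}). Zhang, Hu and Sun \cite{ZHS} computed three-periodic waves numerically for several equations, Hietarinta's among them. We know of no theorem which derives solvability from the soliton conditions.

\emph{Hietarinta's list.} The search in \cite{Hietarinta} for equations with three-soliton solutions produced four families with nonlinear dispersion. Up to linear changes of variables they are
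\begin{equation}\label{eq:list}
\begin{aligned}
&\text{(I\,A)}\quad X^4-4XT+3Y^2, &&\text{(I\,B)}\quad X^3T+aX^2+TY,\\
&\text{(I\,C)}\quad \PC:=X^4-XT^3+aX^2+bXT+cT^2,\qquad &&\text{(I\,D)}\quad X^6+5X^3T-5T^2+XY.
\end{aligned}
\end{equation}
The first is the KP equation, and (I\,B), (I\,D) belong to the BKP hierarchy. The family (I\,C) is Hietarinta's equation. Four-soliton solutions and the Painlev\'e test for it are reported in \cite{GRH}, and Shi \cite[Theorem~H]{Shi2} recently proved all its soliton conditions. The survey \cite[Section~3.2.3]{Zhang} records the existence of a Lax pair and of a B\"acklund transformation as unsettled, and \cite{Shi2} leaves this question open. The main subject of \cite{Shi1,Shi2} is the passage from three solitons to $N$ solitons. We take the next step, from $N$ solitons to the other structures.

\subsection{Results}
Our main theorem answers the question above.

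\begin{mainthm}[Theta functions of every genus; Theorem~\ref{thm:local}]\label{thm:A}
Let $P$ be an even polynomial with $P(0)=0$ which is not a quadratic form, and suppose that $P$ is Hirota integrable on a simple component $V$ which is not a hyperplane. Let $N\ge1$ and let $p^0\in V^N$ be generic. Then there are vectors $k_i\in\C^s$, numbers $\alpha_{ij}$ and a quadratic form $Q$, depending holomorphically on $(p,q)$ near $(p^0,0)$ in $V^N\times\C^N$, such that
\begin{equation}\label{eq:initial}
k_i=p_i,\qquad\alpha_{ij}=A(p_i,p_j),\qquad Q=0\qquad\text{for }q=0,
\end{equation}
and such that, for all $\delta\in\C^N$,
\begin{equation}\label{eq:f}
f(x)=e^{Q(x)/2}\,\vartheta(k_1\cdot x+\delta_1,\dots,k_N\cdot x+\delta_N;\,q,\alpha)
\end{equation}
solves $P(D)f\cdot f=0$. If $P$ and $p^0$ are real, then $k_i,\alpha_{ij},Q$ can be chosen real for real $(p,q)$.
\end{mainthm}

Conversely, setting $q=0$ in such a family gives the $N$-soliton solutions. So Hirota integrability is \emph{equivalent} to the existence of these families in all genera. Quadratic forms are excluded because their equations are linear in $\log f$. The factor $e^{Q/2}$ adds constants to the fields $2\partial_i\partial_j\log f$; they are the usual constant terms in the formulas of Its--Matveev and Krichever. Theorem~\ref{thm:local} covers differential-difference and difference equations as well.

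For Hietarinta's list the factor $e^{Q/2}$ can be traded for a constant of integration. Let $\cH$ be the set of the polynomials $P_0\circ\ell$, where $P_0$ is one of \eqref{eq:list}, with any parameters, and $\ell\colon\C^s\to\C^3$ is linear. It contains the Korteweg--de Vries, Boussinesq, Sawada--Kotera, Ito, Ramani and shallow water wave equations. We call $p\in V(P)^N$ \emph{regular} if, for all $i\neq j$,
\begin{equation}\label{eq:regular}
DP(p_i)\neq0,\quad P(p_i\pm p_j)\neq0,\quad P(2p_i)\neq0,\quad D^2P(0)|_{\ker DP(p_i)}\neq0
\end{equation}
(for $N=1$ the second condition is void). In the situation of Theorem~\ref{thm:A}, generic tuples are regular as soon as $P$ has a nonzero quadratic part (Lemma~\ref{lem:generic}).

\begin{mainthm}[Nakamura's equations; Section~\ref{sec:nakamura}]\label{thm:B}
Let $P\in\cH$, let $p^0\in V(P)^N$ be regular, and choose $h_i\in\C^s$ with $DP(p_i^0)[h_i]\neq0$. There are unique germs at $(p^0,0)\in V(P)^N\times\C^N$ of holomorphic functions $c_0,\tau_i,\alpha_{ij}$ of $(p,q)$, equal to $0$, $0$, $A(p_i,p_j)$ for $q=0$, such that \eqref{eq:f} with $Q=0$ and $k_i=p_i+\tau_ih_i$ solves
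\[
(P(D)+c_0)f\cdot f=0\qquad\text{for all }\delta\in\C^N .
\]
\end{mainthm}

When $h_i$ is the direction of the frequency, this is exactly the problem of Nakamura, Hirota and Ito. The statement does not extend to all polynomials of Theorem~\ref{thm:A}: Proposition~\ref{prop:ramani} gives one for which the factor $e^{Q/2}$ is needed.

The third theorem supplies the missing linear problem. For $z\in\C$ put
\[
B_1:=X^2T-\tfrac23c\,X+\bigl(\tfrac16a+z\bigr)T,\qquad B_2:=T^3+2X^3+(a-6z)X-bT .
\]

\begin{mainthm}[Hietarinta's equation; Section~\ref{sec:lax}]\label{thm:C}
Let $a,b,c,z\in\C$, let $f(x,t)$ be holomorphic and without zeros on a bidisc, and consider the linear system
\begin{equation}\label{eq:BT}
B_1(D_x,D_t)\,g\cdot f=0,\qquad B_2(D_x,D_t)\,g\cdot f=0 .
\end{equation}
\begin{enumerate}
\item[\textup{(a)}] It has nine linearly independent solutions $g$ if and only if $f^{-2}\PC(D)f\cdot f$ is constant. This condition is a zero-curvature equation for two $9\times9$ matrices which are polynomial in $z$ and in the derivatives of $\log f$.
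\item[\textup{(b)}] If $\PC(D)f\cdot f=0$, there are a linear form $I_1$ and a quadratic form $I_2$ on the space of solutions such that
\[
\PC(D)g\cdot g=2I_1(g)\,gf+I_2(g)\,f^2 .
\]
Hence every $g$ in the cone $I_1=I_2=0$, which has dimension at least seven, is again a solution of Hietarinta's equation.
\end{enumerate}
\end{mainthm}

The parameter $z$ is a genuine spectral parameter (Remark~\ref{rem:spectral}).

\subsection{What is not proved}
Theorems~\ref{thm:A} and~\ref{thm:B} concern a neighbourhood of the soliton limit, and they do not identify the abelian varieties which occur. Theorem~\ref{thm:A} assumes the soliton conditions of all orders, even for fixed $N$. The three-soliton conjecture of \cite{Shi1} is neither used nor addressed. We do not construct a Lax pair for an arbitrary Hirota integrable equation.

\subsection{Methods and organization}
Section~\ref{sec:prelim} derives the equations for \eqref{eq:f} and shows that the phase factor has a double zero on the diagonal. In Section~\ref{sec:gas} we place $n_i$ solitons near each $p_i$ and average over their momenta with a Gaussian weight of variance $\hbar$. The double zero turns the average into a matrix integral. The soliton conditions become bilinear relations between such integrals, whose coefficients are polynomials in $n$. Their terms of highest degree in $n$ are the theta equations. This gives a formal solution, and Section~\ref{sec:genus} makes it convergent by Artin's theorem. Section~\ref{sec:nakamura} proves Theorem~\ref{thm:B}. Section~\ref{sec:lax}, which is independent of the others, proves Theorem~\ref{thm:C}.

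Several ideas have precedents. Soliton solutions were interpreted as Coulomb gases in \cite{LSp}, and elliptic waves appear in the soliton gas of \cite{GGJM}. That sums over filling numbers produce theta functions was observed in \cite{BDE} and proved for real Coulomb gases in \cite{BGK}. Leading orders of bilinear relations between partition functions are studied in \cite{NY,BE}. Closest to our argument is the work of Borot and Buc-d'Alch\'e \cite{BB}, who derive Fay's identities for hyperelliptic curves from exact identities for random matrices. What is new here is that the input is the sign sum of an arbitrary symbol, and that a degree count replaces the asymptotic analysis, so that neither positivity nor a curve is needed. The search for \eqref{eq:BT} was prompted by the numerical observation in \cite[Section~9.9]{Shi2} of a root system $D_4$ on the curve $V(\PC)$.

None of our proofs uses a computer. Theorem~\ref{thm:B} for the family (I\,C) relies on \cite[Theorem~H]{Shi2}, whose proof is partly computer-assisted.

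\subsection*{Conventions}
``Generic'' refers to a nonempty Zariski open subset, and $\N$ contains $0$. A \emph{unit} is a holomorphic germ which does not vanish at the base point. We use $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symbols}
A \emph{symbol} is an even function on $\C^s$ which is a finite sum of products of polynomials and exponentials of linear forms. For an entire function $g(y)$ put $\langle P,g\rangle:=(P(\partial)g)(0)$, where the exponentials act by translations. Then $\langle P,e^{k\cdot y}\rangle=P(k)$, and
\[
(P(D)f\cdot g)(x)=\langle P,f(x+y)g(x-y)\rangle .
\]
For a quadratic form $Q$ define the symbol
\begin{equation}\label{eq:PQ}
P_Q(k):=\langle P,e^{k\cdot y+Q(y)}\rangle .
\end{equation}
It is entire in $(k,Q)$, and for a polynomial $P$ it equals $e^{Q(\partial_k)}P$.

Let $P(0)=0$, and let $p_1,\dots,p_M\in V(P)$ with $P(p_a+p_b)\neq0$ for $a<b$. For $I\subset\{1,\dots,M\}$ write $p_I:=\sum_{a\in I}p_a$, and let $A_I$ be the product of the $A(p_a,p_b)$ over the pairs $a<b$ in $I$. The factor of the pair $(a,b)$ in \eqref{eq:SN} equals $-P(p_a+p_b)A(p_a,p_b)$ for $\sigma_a=\sigma_b$ and $-P(p_a+p_b)$ otherwise. Hence $S_M[P]=0$ is equivalent to
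\begin{equation}\label{eq:normalized}
\sum_{I}P(p_I-p_{I^c})\,A_I\,A_{I^c}=0 .
\end{equation}
For $M\le2$ this holds automatically.

\subsection{The theta equations}
For $\mu\in\{0,1\}^N$ and $m\in\Z^N$ let
\[
\omega_\mu(m;q,\alpha):=\prod_iq_i^{m_i(m_i-\mu_i)}\prod_{i<j}\alpha_{ij}^{2m_im_j-m_i\mu_j-m_j\mu_i}.
\]
A comparison of exponents gives
\begin{equation}\label{eq:ww}
w(n+m)\,w(n+\mu-m)=w(n)\,w(n+\mu)\,\omega_\mu(m)\qquad(n,m\in\Z^N).
\end{equation}
For any symbol $P$ put
\begin{equation}\label{eq:E}
E_\mu[P](q,\alpha,k):=\sum_{m\in\Z^N}\omega_\mu(m;q,\alpha)\,P\Bigl(\sum_i(2m_i-\mu_i)k_i\Bigr).
\end{equation}
The exponents of the $q_i$ in \eqref{eq:theta} and \eqref{eq:E} are nonnegative and grow quadratically in $m$, while a symbol has at most exponential growth. Therefore, if the $\alpha_{ij}$ stay in a compact subset of $\C\setminus\{0\}$ and $q$ is small, both series converge normally, and $E_\mu[P_Q]$ is holomorphic in $(q,\alpha,k,Q)$.

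\begin{lemma}[Theta equations]\label{lem:theta}
The function \eqref{eq:f} solves $P(D)f\cdot f=0$ for all $\delta$ if and only if $E_\mu[P_Q](q,\alpha,k)=0$ for all $\mu\in\{0,1\}^N$.
\end{lemma}
\begin{proof}
Put $\eta_i=k_i\cdot x+\delta_i$. Every pair of summation indices in $f(x+y)f(x-y)$ can be written uniquely as $(n+m,n+\mu-m)$, and the two Gaussian factors multiply to $e^{Q(x)+Q(y)}$. By \eqref{eq:ww},
\[
P(D)f\cdot f=e^{Q(x)}\sum_\mu\sum_{n\in\Z^N}w(n)w(n+\mu)\,e^{(2n+\mu)\cdot\eta}\,E_\mu[P_Q].
\]
The coefficient of $e^{\mu\cdot\eta}$ in the double sum is $w(\mu)E_\mu[P_Q]$, and $w(\mu)\neq0$.
\end{proof}

This computation is the one in \cite{Nakamura}; it does not need $P(0)=0$. For $q=0$ and $\alpha_{ij}=A(k_i,k_j)$, the sum $E_\mu[P]$ is a nonzero multiple of the sum \eqref{eq:normalized} for the momenta $k_i$ with $\mu_i=1$.

\subsection{Admissible momenta}
Let $P$ be a symbol with $P(0)=0$. We call $p^0\in V(P)^N$ \emph{admissible} if $DP(p_i^0)\neq0$, if $P(p^0_i\pm p^0_j)\neq0$ for $i\neq j$, and if there are holomorphic charts $\gamma_i(t,y)$ of $V(P)$, with $t\in\C$, $y\in\C^{s-2}$ and $\gamma_i(0,0)=p_i^0$, such that for small $y$ and $t\neq t'$ the following phase factor is defined and
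\begin{equation}\label{eq:double}
A\bigl(\gamma_i(t,y),\gamma_i(t',y)\bigr)=(t-t')^2\,\beta_i(t,t',y)\qquad\text{with a unit }\beta_i .
\end{equation}
Regular tuples are admissible. Indeed, choose the chart so that $D^2P(0)$ does not vanish on $\partial_t\gamma_i(0,0)$. Then the numerator of the phase factor is $(t-t')^2$ times a unit, and its denominator is a unit.

\begin{lemma}[Generic momenta]\label{lem:generic}
Let $P$ and $V$ be as in Theorem~\ref{thm:A}. Then the generic point of $V^N$ is admissible, with real charts if $P$ and the point are real. If $P$ has a nonzero quadratic part, the generic point is regular.
\end{lemma}
\begin{proof}
Let $V=V(C)$ with $C$ irreducible, let $P_d$ be the homogeneous part of $P$ of lowest degree $d$, and write $P(p)=C(p/2)^\nu K(p)$ with $C(p/2)\nmid K$. We use three results of \cite{Shi2} on components which are not hyperplanes.
\begin{itemize}
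\item[(F1)] The tangent hyperplanes of $V$ take infinitely many values, $D^2C(p)$ is not zero on $T_pV$ for generic $p$, and $P(p\pm p')$ does not vanish identically on $V^2$ \cite[Lemma~2.2]{Shi2}.
\item[(F2)] If $V$ is simple and $S_3[P]=0$ on $V^3$, then $d-2\nu\in\{0,2\}$ \cite[Theorem~B]{Shi2}.
\item[(F3)] If $C$ is homogeneous and $S_3[P]=0$ on $V^3$, then $P$ is a quadratic form \cite[Theorem~A]{Shi2}.
\end{itemize}
For generic $p\in V$ we have $DP(p)\neq0$ and $K(2p)\neq0$, and by (F1) there is $v\in T_pV$ with $P_d(v)\neq0$ and $D^2C(p)[v,v]\neq0$. Take a chart $\gamma$ at $p$ with $\partial_t\gamma(0,0)=v$; in the real case $v$ and $\gamma$ can be taken real. We suppress $y$. Then $P(\gamma(t)-\gamma(t'))$ is $(t-t')^d$ times a unit. The function $C\bigl(\frac12\gamma(t)+\frac12\gamma(t')\bigr)$ is symmetric in $t,t'$ and vanishes for $t=t'$, so it is divisible by $(t-t')^2$. Putting $t'=-t$ shows that the quotient has the value $-\frac18D^2C(p)[v,v]\neq0$ at the origin. Hence $A(\gamma(t),\gamma(t'))$ is $(t-t')^{d-2\nu}$ times a unit.

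Suppose that $d=2\nu$, and let $A_0\neq0$ be the value of this unit at the origin. Letting $M$ momenta tend to $p$ along the arc in \eqref{eq:normalized}, we get
\[
\sum_{j=0}^M\binom Mj A_0^{\binom j2+\binom{M-j}2}P\bigl((2j-M)p\bigr)=0 .
\]
By induction $P(Mp)=0$ for all $M$, so $P$ vanishes on the line $\C p$ for generic $p\in V$. The closure of the union of these lines is irreducible and lies between $V$ and $V(P)$, so it equals $V$. Thus $C$ is homogeneous, which (F3) excludes. By (F2), $d-2\nu=2$. This gives \eqref{eq:double}, and $d=2$ implies $\nu=0$, which gives \eqref{eq:regular}.
\end{proof}

\section{The Coulomb gas}\label{sec:gas}

\subsection{Statement}
In this section $P$ is a symbol with $P(0)=0$, and $\gamma_1(t),\dots,\gamma_N(t)$ are germs of holomorphic arcs in $V(P)$. We write $p_i:=\gamma_i(0)$ and $v_i:=\gamma_i'(0)$, and we make the following assumptions:
\begin{itemize}
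\item $P(p_i\pm p_j)\neq0$ for $i\neq j$;
\item $A(\gamma_i(t),\gamma_i(t'))=(t-t')^2\beta_i(t,t')$ for $t\neq t'$, with a unit $\beta_i$;
\item for every $M$, $S_M[P]$ vanishes when all its arguments lie on these arcs.
\end{itemize}
We put $A_{ij}:=A(p_i,p_j)$ and $\beta_i:=\beta_i(0,0)$.

\begin{proposition}[Formal theta functions]\label{prop:formal}
There are formal power series $k_i,\alpha_{ij},Q$ in $q_1,\dots,q_N$, with constant terms $p_i,A_{ij},0$, such that $E_\mu[P_Q](q,\alpha,k)=0$ for all $\mu\in\{0,1\}^N$. They satisfy
\begin{equation}\label{eq:Qfirst}
Q(x)=\sum_iq_i\,\beta_i^{-1}(v_i\cdot x)^2+O(q^2).
\end{equation}
Each of their coefficients is a universal polynomial over $\mathbb Q$ in $\beta_i^{-1}$, $A_{ij}^{-1}$ and finitely many Taylor coefficients of $\gamma_i(t)$, $\beta_i(t,t')$ and $A(\gamma_i(t),\gamma_j(t'))$.
\end{proposition}

\subsection{Partition functions}
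For a formal power series in variables $t_a$, let $\EE$ replace each monomial by its expectation for independent centred Gaussian variables of variance $\hbar$. The result is a formal power series in $\hbar$. For $n\in\N^N$ consider the momenta $\gamma_i(t_{ia})$, $1\le a\le n_i$. Let $\pi_n(t)$ be their sum, and let $\mathcal A_n(t)$ be the product of the phase factors of all unordered pairs of them. Define
\[
Z_n(x):=\frac1{n_1!\cdots n_N!}\,\EE\bigl[\mathcal A_n(t)\,e^{\pi_n(t)\cdot x}\bigr].
\]
This is $e^{\pi_n(0)\cdot x}$ times a power series in $\hbar$ whose coefficients are polynomials in $x$. We apply $\langle P,\cdot\rangle$, in the variable $x$, to such series coefficientwise.

\begin{lemma}[Bilinear relations]\label{lem:bilinear}
For every $M\in\N^N$,
\[
\sum_{n+n'=M}\bigl\langle P,\,Z_n(x)Z_{n'}(-x)\bigr\rangle=0 .
\]
\end{lemma}
\begin{proof}
Take $M_i$ momenta on the arc $\gamma_i$. The left side of \eqref{eq:normalized} is holomorphic in their parameters and vanishes when these are distinct, so its Taylor series is zero. Write $P(p_I-p_{I^c})=\langle P,e^{p_I\cdot x}e^{-p_{I^c}\cdot x}\rangle$ and apply $\EE$, which factorizes over $I$ and $I^c$. There are $\prod_i\binom{M_i}{n_i}$ subsets $I$ with $n_i$ momenta on $\gamma_i$, and each contributes $\prod_in_i!\,n_i'!$ times the summand of the lemma. Divide by $\prod_iM_i!$.
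\end{proof}

\subsection{The degree bound}
Let $G(n):=\prod_{j=0}^{n-1}j!$ for $n\ge0$, so that $G(0)=1$, and let $G(n):=0$ for $n<0$.

\begin{lemma}[Degree bound]\label{lem:degree}
There are polynomials $\Phi_r(n,x)$, $r\ge1$, of total degree at most $r+2$ in $(n,x)$, such that for all $n\in\N^N$
\begin{equation}\label{eq:Z}
Z_n(x)=w(n;\hbar\beta,A)\prod_iG(n_i)\,\exp\Bigl(\sum_in_i\,p_i\cdot x+\sum_{r\ge1}\hbar^r\Phi_r(n,x)\Bigr).
\end{equation}
The part of $\Phi_1$ which is quadratic in $x$ is $\frac12\sum_in_i(v_i\cdot x)^2$.
\end{lemma}
\begin{proof}
\emph{Step 1: a matrix integral.} Let
\[
g_{ij}(t,t'):=\log\frac{A(\gamma_i(t),\gamma_j(t'))}{A_{ij}}\quad(i<j),\qquad g_{ii}(t,t'):=\log\frac{\beta_i(t,t')}{\beta_i}.
\]
These series have no constant term, and $g_{ii}$ is symmetric. With $\Delta_i:=\prod_{a<b}(t_{ia}-t_{ib})$ we have
\[
\mathcal A_n(t)\,e^{\pi_n(t)\cdot x}=w(n;\beta,A)\,e^{\pi_n(0)\cdot x}\,e^W\prod_i\Delta_i^2,
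\]
where
\[
W=\sum_{i<j}\sum_{a,b}g_{ij}(t_{ia},t_{jb})+\frac12\sum_i\Bigl[\sum_{a,b}g_{ii}(t_{ia},t_{ib})-\sum_ag_{ii}(t_{ia},t_{ia})\Bigr]+\sum_{i,a}(\gamma_i(t_{ia})-p_i)\cdot x .
\]
Put $u_{i,l}:=\sum_at_{ia}^l$ for $l\ge1$. Then $W$ is a linear combination, with coefficients independent of $n$ and $x$, of products
\begin{equation}\label{eq:YY}
YY',\qquad Y=u_{i,l},\quad Y'\in\{1,\ n_j,\ x_1,\dots,x_s,\ u_{j,l'}\}.
\end{equation}
Each product has positive degree in $t$, and only finitely many have a given degree.

One has $\EE[\Delta_i^2]=n_i!\,\hbar^{n_i(n_i-1)/2}G(n_i)$, and the normalized weight $\Delta_i^2$ makes the $t_{ia}$ the eigenvalues of a Gaussian Hermitian matrix of size $n_i$ with entries of variance $\hbar$ \cite{Mehta}. So \eqref{eq:Z} holds with
\[
\sum_r\hbar^r\Phi_r=\sum_{j\ge1}\frac1{j!}\cum(\underbrace{W,\dots,W}_j),
\]
where $\cum$ is the joint cumulant for $N$ independent such matrices and the $u_{i,l}$ are traces of powers. A term of total degree $2r$ in $t$ is proportional to $\hbar^r$, so each $\Phi_r$ is a finite sum. The only term of $\Phi_1$ which is quadratic in $x$ comes from the variance of $\sum_i(v_i\cdot x)u_{i,1}$, and $\cum(u_{i,1},u_{i,1})=\hbar n_i$. This gives the last assertion.

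\emph{Step 2: cumulants of traces.} Let $\cF_d$ be the set of the series $\sum_r\hbar^rc_r(n,x)$ in which $c_r$ is a polynomial of degree at most $r+d$. Then $\cF_d\cF_{d'}\subset\cF_{d+d'}$. By Wick's formula \cite{BIZ},
\[
\cum(u_{i,l_1},\dots,u_{i,l_b})=\hbar^e\sum n_i^{\,F},\qquad 2e=l_1+\dots+l_b .
\]
The sum runs over the connected ribbon graphs obtained by pairing the half-edges of $b$ vertices of degrees $l_1,\dots,l_b$, and $F\ge1$ is the number of faces. The formula is also valid for $n_i=0$. Euler's inequality $b-e+F\le2$ shows that this cumulant lies in $\cF_{2-b}$. A cumulant of order $b\ge2$ vanishes if it involves two different matrices or one of the constants $1,n_j,x_1,\dots,x_s$, and these constants lie in $\cF_1$. Thus the cumulant of any $b$ of the factors in \eqref{eq:YY} lies in $\cF_{2-b}$.

\emph{Step 3: cumulants of products.} By the formula of Leonov and Shiryaev \cite{LS},
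\[
\cum(Y_1Y_1',\dots,Y_jY_j')=\sum_\Pi\prod_{B\in\Pi}\cum(B).
\]
Here $\Pi$ runs over those partitions of the $2j$ factors for which the following graph is connected: its vertices are the blocks, and for each $i$ an edge joins the blocks of $Y_i$ and $Y_i'$. A connected graph with $j$ edges has $|\Pi|\le j+1$ vertices. By Step~2 the product lies in $\cF_d$ with
\[
d=\sum_{B\in\Pi}(2-|B|)=2|\Pi|-2j\le2 .
\]
Hence $\sum_r\hbar^r\Phi_r\in\cF_2$.
\end{proof}

\begin{lemma}\label{lem:barnes}
For $m\in\Z$ and $\mu\in\{0,1\}$ there is a monic polynomial $\rho_{m,\mu}$ of degree $m(m-\mu)$ such that
\[
\frac{G(n+m)\,G(n+\mu-m)}{G(n)\,G(n+\mu)}=\rho_{m,\mu}(n)\qquad\text{for all }n\in\N .
\]
\end{lemma}
\begin{proof}
By the symmetry $m\mapsto\mu-m$ we may assume $m\ge\mu$. For $n\ge m-\mu$ the quotient is
\[
\prod_{j=0}^{m-\mu-1}\frac{(n+\mu+j)!}{(n+\mu-m+j)!}=\prod_{j=0}^{m-\mu-1}\ \prod_{l=0}^{m-1}(n+\mu+j-l).
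\]
For $0\le n<m-\mu$ the quotient is zero, and so is the factor with $j=0$, $l=n+\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:formal}}
Fix $\mu\in\{0,1\}^N$.

\emph{Step 1: an identity of polynomials.} For $n\in\N^N$ apply Lemma~\ref{lem:bilinear} with $M=2n+\mu$, write the two indices as $n+m$ and $n+\mu-m$, and divide by $Z_n(0)Z_{n+\mu}(0)$. By \eqref{eq:Z}, \eqref{eq:ww} and Lemma~\ref{lem:barnes},
\begin{equation}\label{eq:master}
\sum_{m\in\Z^N}\omega_\mu(m;\hbar\beta,A)\prod_i\rho_{m_i,\mu_i}(n_i)\,
\Bigl\langle P,\exp\Bigl(\sum_i(2m_i-\mu_i)\,p_i\cdot x+\sum_{r\ge1}\hbar^r\Psi_{r,m}(n,x)\Bigr)\Bigr\rangle=0,
\end{equation}
where
\[
\Psi_{r,m}:=\Phi_r(n+m,x)+\Phi_r(n+\mu-m,-x)-\Phi_r(n,0)-\Phi_r(n+\mu,0).
\]
We may sum over all of $\Z^N$ because the factors $\rho$ vanish when an index is negative. Only finitely many $m$ contribute to a given power of $\hbar$. The coefficient of this power is thus a polynomial in $n$. It vanishes on $\N^N$, hence identically.

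\emph{Step 2: second differences.} Put $\xi:=(m,x)$ and $\xi_0:=(\mu,0)$, and expand $\Psi_{r,m}$ by Taylor's formula at $(n,0)$. The terms of order zero and one cancel. The terms of order two add up to
\[
D^2\Phi_r(n,0)[\xi,\xi-\xi_0],
\]
which has degree at most $r$ in $n$ by Lemma~\ref{lem:degree}. The remaining terms have degree at most $r-1$ in $n$. Let $H_r(n)$ be the part of degree $r$ of the symmetric bilinear form $D^2\Phi_r(n,0)$, and let $H(\lambda):=\sum_{r\ge1}H_r(\lambda)$, a formal series in $\lambda=(\lambda_1,\dots,\lambda_N)$ without constant term. It depends neither on $m$ nor on $\mu$. Define its components $b_{ij}=b_{ji}$, $K_i$ and $Q$ by
\[
H(\lambda)[(m,x),(m,x)]=\sum_{i,j}b_{ij}\,m_im_j+2\sum_im_i\,K_i\cdot x+Q(x).
\]
Then
\begin{equation}\label{eq:H}
H(\lambda)[\xi,\xi-\xi_0]=\sum_{i,j}b_{ij}\,m_i(m_j-\mu_j)+\sum_i(2m_i-\mu_i)\,K_i\cdot x+Q(x).
\end{equation}

\emph{Step 3: the planar limit.} Consider the series $\sum_r\hbar^rc_r(n,x)$ with polynomial coefficients such that $c_r$ has degree at most $r$ in $n$. They form a ring, on which the substitution $n=\lambda/\hbar$ followed by $\hbar=0$ is a homomorphism to $\C[x][[\lambda]]$. It is compatible with the $\hbar$-adic and $\lambda$-adic topologies and with the functionals $g\mapsto\langle P,e^{k\cdot x}g\rangle$. By Lemma~\ref{lem:barnes} and Step~2 it sends
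\[
\hbar^{m_i(m_i-\mu_i)}\rho_{m_i,\mu_i}(n_i)\longmapsto\lambda_i^{m_i(m_i-\mu_i)},\qquad
\sum_r\hbar^r\Psi_{r,m}\longmapsto H(\lambda)[\xi,\xi-\xi_0].
\]
Apply it to \eqref{eq:master}. By \eqref{eq:H} and \eqref{eq:PQ} the result is $E_\mu[P_Q](q,\alpha,k)=0$ with
\[
q_i=\beta_i\lambda_i\,e^{b_{ii}(\lambda)},\qquad\alpha_{ij}=A_{ij}\,e^{b_{ij}(\lambda)},\qquad k_i=p_i+K_i(\lambda).
\]
These series are the same for all $\mu$. The substitution $\lambda\mapsto q$ is formally invertible, so we may use $q$ as the variable. The last assertion of Lemma~\ref{lem:degree} gives \eqref{eq:Qfirst}, and the statement on the coefficients follows from the construction. \qed

\section{Theta functions of every genus}\label{sec:genus}

\begin{theorem}[Local form]\label{thm:local}
Let $P$ be a symbol with $P(0)=0$, and let $p^0\in V(P)^N$ be admissible. Suppose that, for every $M$, $S_M[P]$ vanishes whenever each of its arguments lies in a fixed neighbourhood of $\{p_1^0,\dots,p_N^0\}$ in $V(P)$. Then there are holomorphic functions $k_i,\alpha_{ij},Q$ of $(p,q)$ near $(p^0,0)$ which satisfy \eqref{eq:initial} and for which \eqref{eq:f} solves $P(D)f\cdot f=0$ for all $\delta$. If $P$ and the charts are real, these functions can be chosen real.
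\end{theorem}
\begin{proof}
The charts give coordinates $\zeta=(t_i,y_i)_{i\le N}$ on $V(P)^N$ near $p^0$; let $p_i(\zeta)=\gamma_i(t_i,y_i)$. For small $\zeta$ apply Proposition~\ref{prop:formal} to the arcs $t\mapsto\gamma_i(t_i+t,y_i)$. The coefficients of the resulting series in $q$ are holomorphic in $\zeta$. Expanding them, we obtain a formal solution in $(\zeta,q)$ of the $2^N$ equations $E_\mu[P_Q]=0$ which has the form
\begin{equation}\label{eq:ansatz}
k_i=p_i(\zeta)+\sum_lq_lk_{il},\qquad\alpha_{ij}=A\bigl(p_i(\zeta),p_j(\zeta)\bigr)+\sum_lq_l\alpha_{ijl},\qquad Q=\sum_lq_lQ_l .
\end{equation}
Regard $k_{il},\alpha_{ijl},Q_l$ as the unknowns. After the substitution \eqref{eq:ansatz} the equations are holomorphic in $\zeta$, $q$ and the unknowns, near $\zeta=q=0$ and the constant terms of the formal solution.

Artin's theorem \cite[Theorem~1.2]{Artin} states that a finite system of convergent equations over $\C$ or $\mathbb R$ which has a formal power series solution has a convergent one, agreeing with it to any prescribed order. A convergent solution of the form \eqref{eq:ansatz} satisfies \eqref{eq:initial}, and Lemma~\ref{lem:theta} applies. For real data the formal solution is real by Proposition~\ref{prop:formal}, and we use Artin's theorem over $\mathbb R$.
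\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:generic} the generic $p^0\in V^N$ is admissible. Near each $p_i^0$ the set $V(P)$ coincides with $V$, because $DP(p_i^0)\neq0$. Apply Theorem~\ref{thm:local}.
\end{proof}

\begin{remark}[Scope]
(i) Theorem~\ref{thm:local} applies to every Hirota integrable differential-difference or difference equation of this type at its regular momenta. The $p_i^0$ may lie on different components, provided that the mixed soliton conditions hold.

(ii) In the real case let $A(p_i^0,p_j^0)>0$, $q_i>0$ and $\delta\in\mathbb R^N$. Then $f>0$ on $\mathbb R^s$. The second derivatives of $\log\vartheta$ are periodic with respect to the lattice spanned by the columns of the real matrix with entries $\log q_i$ and $\log\alpha_{ij}$. So the fields $2\partial_i\partial_j\log f$ are real, smooth and quasi-periodic.

(iii) If only some of the $q_i$ vanish, \eqref{eq:f} describes solitons on a quasi-periodic background.
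\end{remark}

\section{Nakamura's equations}\label{sec:nakamura}

\subsection{The list is stable}
Each polynomial $P_0$ in \eqref{eq:list} satisfies $S_M[P_0]=0$ on $V(P_0)^M$ for all $M$ and all parameters. For (I\,A) this is classical \cite{Satsuma}, and for the others it is proved in \cite[Theorem~H and Section~9.6]{Shi2}. Since $S_M$ commutes with linear substitutions, the same holds for every $P\in\cH$.

\begin{lemma}\label{lem:stable}
If $P\in\cH$ and $R$ is a quadratic form, then $P^R:=P_R-P_R(0)$ belongs to $\cH$.
\end{lemma}
\begin{proof}
By the chain rule, $(P_0\circ\ell)_R=(P_0)_{R'}\circ\ell$ for a quadratic form $R'$, so we may assume $P=P_0$. Then $P^R-P$ is a combination of the nonconstant terms of the derivatives of $P$ of even order at least two. The table lists these terms and the changes which absorb them.
\[
\begin{array}{lll}
\text{(I\,A)}&X^2&T\mapsto T+\rho X\\
\text{(I\,B)}&X^2,\ XT&Y\mapsto Y+\rho X\text{ and a change of }a\\
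\text{(I\,C)}&X^2,\ XT,\ T^2&\text{a change of }a,b,c\\
\text{(I\,D)}&X^4,\ X^2,\ XT\quad&T\mapsto T+\rho X,\quad Y\mapsto Y+\rho'X+\rho''T
\end{array}\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $\zeta$ and $p_i(\zeta)$ be as in the proof of Theorem~\ref{thm:local}. By Lemma~\ref{lem:theta} we have to solve $E_\mu[P+c_0]=0$ with $k_i=p_i(\zeta)+\tau_ih_i$.

\emph{Step 1: the equations with $|\mu|\le2$.} For $q=0$ their left sides are
\[
c_0,\qquad2\bigl(P(k_i)+c_0\bigr),\qquad2\bigl(P(k_i+k_j)+c_0\bigr)+2\alpha_{ij}^{-1}\bigl(P(k_i-k_j)+c_0\bigr).
\]
They vanish for $c_0=\tau_i=0$, $\alpha_{ij}=A(p_i,p_j)$. The Jacobian matrix with respect to $(c_0,\tau,\alpha)$ is triangular there, with the nonzero diagonal entries $1$, $2DP(p_i)[h_i]$ and $-2\alpha_{ij}^{-2}P(p_i-p_j)$. So these equations have a unique holomorphic solution with the prescribed values at $q=0$, and its Taylor series is their only formal solution with these values. It remains to find a formal solution of all $2^N$ equations.

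\emph{Step 2: removing the Gaussian factor.} For a small quadratic form $R$, move the charts $\gamma_i$ in the directions $h_i$ onto $V(P^R)$. By the implicit function theorem the new charts are holomorphic in $R$, and \eqref{eq:double} persists because the conditions \eqref{eq:regular} are open. By Lemma~\ref{lem:stable}, Proposition~\ref{prop:formal} applies to $P^R$. It gives formal series $k_i,\alpha_{ij},Q$ in $(\zeta,R,q)$ with
\[
E_\mu\bigl[(P^R)_Q\bigr]=0,\qquad(P^R)_Q=P_{R+Q}-P_R(0).
\]
Since $Q$ vanishes for $q=0$, the equation $R+Q(\zeta,R,q)=0$ has a formal solution $R(\zeta,q)$ with $R(\zeta,0)=0$. Substituting it we get $E_\mu[P+c_0]=0$ for all $\mu$, where $c_0:=-P_R(0)$.

\emph{Step 3: normalization.} We have $k_i=p_i(\zeta)$ for $q=0$, and $h_i$ is transversal to $V(P)$. Hence $k_i=p_i(\zeta')+\tau_ih_i$ with formal series $\zeta'=\zeta+O(q)$ and $\tau_i=O(q)$. Taking $(\zeta',q)$ as new variables gives the formal solution required in Step~1. \qed

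\subsection{An equation which needs the Gaussian factor}
Let $P=(X^3-T)(X^3+2T)$ and $V=\{T=X^3\}$; this example goes back to \cite[Appendix~A]{Ramani}. By \cite[Theorem~D]{Shi2} the polynomial $P+\rho X(X^3-T)$ is Hirota integrable on $V$ for every $\rho$. So Theorem~\ref{thm:A} applies to $P$.

\begin{proposition}\label{prop:ramani}
For this $P$ and generic $p\in V^3$ there are no power series $k_i,\alpha_{ij},c_0$ in $q$, with constant terms $p_i,A(p_i,p_j),0$, such that $E_\mu[P+c_0](q,\alpha,k)=0$ for all $\mu$.
\end{proposition}
\begin{proof}
Write $p_i=(t_i,t_i^3)$. For an even polynomial $\dot P$ with $\dot P(0)=0$, let $\dot S(\dot P)$ be the coefficient of $\eps$ in $S_3[P+\eps\dot P]$, evaluated at momenta $p_i+O(\eps)$ which are zeros of $P+\eps\dot P$ modulo $\eps^2$. It is linear in $\dot P$. It does not depend on the choice of these momenta, because $S_3[P]=0$ on $V^3$.

Suppose that the series exist. Differentiate their equations, and those of Proposition~\ref{prop:formal}, with respect to $q_1$ at $q=0$, and subtract. The terms from the explicit dependence of \eqref{eq:E} on $q_1$ cancel. What remains says that the equations $E_\mu|_{q=0}=0$ can be solved modulo $\eps^2$ for the symbol $P+\eps\dot P$, where by \eqref{eq:Qfirst}
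\[
\dot P=\beta_1^{-1}D^2P[v_1,v_1]+\text{const},\qquad v_1=(1,3t_1^2).
\]
The equation with $\mu=0$ gives $\dot P(0)=0$, and the others give $\dot S(\dot P)=0$. Thus
\[
\dot S(30X^4+6XT+18t_1^2X^2)=0 .
\]
Now $30X^4+6XT$ is the derivative at $\eps=0$ of $P+42\eps X(X^3-T)$ composed with $T\mapsto T-12\eps X$. This family is Hirota integrable on $T=X^3+12\eps X$. Hence $\dot S(30X^4+6XT)=0$, and it suffices to show that the rational function $\dot S(X^2)$ of $t$ is not zero.

For $\dot P=X^2$ take the momenta $(t_i,\,t_i^3+\eps/(3t_i))$, and put $r_i:=\sigma_it_i$. Modulo $\eps^2$, the value of $P+\eps X^2$ at the difference of the signed momenta $i$ and $j$ is
\[
-9r_ir_j(r_i-r_j)^2(t_i^2+t_j^2)\Bigl[1-\frac{\eps}{9t_i^2t_j^2}-\frac{\eps}{3r_ir_j(t_i^2+t_j^2)}\Bigr].
\]
Divide $\dot S(X^2)$ by $-9^3\prod_it_i^2\prod_{i<j}(t_i^2+t_j^2)$. Up to terms which are regular along $t_1^2+t_2^2=0$, the quotient is
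\[
-\frac1{3(t_1^2+t_2^2)}\sum_\sigma\frac{J(r)}{r_1r_2},\qquad J(r):=P\Bigl(\sum_ir_i,\sum_ir_i^3\Bigr)\prod_{i<j}(r_i-r_j)^2 .
\]
With $e:=\prod_{i<j}(r_i+r_j)$ the first factor of $J$ is $9e\,(e+\sum_ir_i^3)$. Taking the even part in $r_3$ gives
\[
\sum_{\sigma_3=\pm1}J(r)=18\,r_1r_2\,(t_1^2-t_2^2)^2(t_1^2-t_3^2)(t_2^2-t_3^2)(t_1^2+t_2^2-t_3^2).
\]
So the quotient has a pole along $t_1^2+t_2^2=0$, and it is not zero.
\end{proof}

\section{Hietarinta's equation}\label{sec:lax}

\subsection{The Lax pair}
Put
\[
U:=2\log f+\tfrac1{12}a\,x^2-\tfrac13c\,xt-\tfrac16b\,t^2,\qquad
\cE[U]:=U_{xxxx}-U_{xttt}+3U_{xx}^2-3U_{xt}U_{tt},
\]
and define
\begin{align*}
L_1&:=\partial_x^2\partial_t+2U_{xt}\partial_x+(U_{xx}+z)\partial_t,\\
L_2&:=\partial_t^3+2\partial_x^3+6(U_{xx}-z)\partial_x+3U_{tt}\partial_t,\\
\Lambda&:=\partial_x^4-\partial_x\partial_t^3+6U_{xx}\partial_x^2-3U_{tt}\partial_x\partial_t-3U_{xt}\partial_t^2 .
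\end{align*}
Let $g=\psi f$ and $e_0:=\frac1{12}a^2-\frac13bc$. Expanding the definition of the Hirota derivatives, in the usual way \cite{Hirota}, gives
\begin{equation}\label{eq:bell}
f^{-2}B_j(D)g\cdot f=L_j\psi,\qquad f^{-2}\PC(D)g\cdot f=\Lambda\psi+(\cE[U]-e_0)\psi .
\end{equation}
In particular Hietarinta's equation is $\cE[U]=e_0$, and \eqref{eq:BT} is the system $L_1\psi=L_2\psi=0$.

\begin{lemma}[Three operator identities]\label{lem:identities}
For every function $U$, with $\cE=\cE[U]$ and $\kappa:=9z^2-3\cE$,
\begin{align}
(L_2+6U_{xxx}+3U_{ttt})L_1-(L_1+3U_{xxt})L_2&=2\cE_x\partial_t-2\cE_t\partial_x,\label{eq:lax}\\
\tfrac12(\partial_x^2+3U_{xx}+3z)L_2-\tfrac32(\partial_t^2+3U_{tt})L_1&=\partial_x\Lambda-\kappa\,\partial_x,\label{eq:Lx}\\
3(\partial_x^2+3U_{xx}-3z)L_1-(\partial_x\partial_t+3U_{xt})L_2&=\partial_t\Lambda-\kappa\,\partial_t .\label{eq:Lt}
\end{align}
All products are compositions of operators.
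\end{lemma}
\begin{proof}
Write $X,T$ for $\partial_x,\partial_t$, placed to the right of the coefficients. By Leibniz's rule the part of order three of $[L_2,L_1]$ is
\[
3U_{xxt}(T^3+2X^3)-(6U_{xxx}+3U_{ttt})X^2T,
\]
and its part of order two is
\[
6X(2U_{xxxt}X+U_{xxxx}T)+3T(2U_{xttt}X+U_{xxtt}T)-T(6U_{xxxx}X+3U_{xxtt}T)-2X(6U_{xxxt}X+3U_{xttt}T),
\]
where the symbols commute; this is zero. So the left side of \eqref{eq:lax} has order one and no constant term. Its coefficients of $X$ and of $T$ are
\begin{align*}
2U_{xtttt}-2U_{xxxxt}-12U_{xx}U_{xxt}+6U_{tt}U_{xtt}+6U_{xt}U_{ttt}&=-2\cE_t,\\
2U_{xxxxx}-2U_{xxttt}+12U_{xx}U_{xxx}-6U_{tt}U_{xxt}-6U_{xt}U_{xtt}&=2\cE_x .
\end{align*}
Both sides of \eqref{eq:Lx} expand to
\[
X^5-X^2T^3+6U_{xx}X^3-3U_{tt}X^2T-3U_{xt}XT^2+6U_{xxx}X^2-3U_{xtt}XT-3U_{xxt}T^2-\kappa X,
\]
and both sides of \eqref{eq:Lt} expand to
\[
X^4T-XT^4+6U_{xx}X^2T-3U_{tt}XT^2-3U_{xt}T^3+6U_{xxt}X^2-3U_{ttt}XT-3U_{xtt}T^2-\kappa T .\qedhere
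\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
\emph{Step 1: a first-order system.} Let $\mathcal O$ be the ring of holomorphic functions on the bidisc, $\mathcal D:=\mathcal O[\partial_x,\partial_t]$ and $\mathcal I:=\mathcal DL_1+\mathcal DL_2$. The principal symbols $\sigma_1=X^2T$ and $\sigma_2=T^3+2X^3$ are coprime, and
\[
1,\ X,\ T,\ X^2,\ XT,\ T^2,\ X^3,\ XT^2,\ X^4
\]
is a basis of $\C[X,T]/(\sigma_1,\sigma_2)$. By induction on the order, the nine corresponding derivatives span $\mathcal D/\mathcal I$ over $\mathcal O$. Let $\Psi$ be the vector of these derivatives of $\psi$. Then $L_1\psi=L_2\psi=0$ is equivalent to a system
\begin{equation}\label{eq:system}
\Psi_x=\mathsf M\Psi,\qquad\Psi_t=\mathsf N\Psi,
\end{equation}
where $\mathsf M,\mathsf N$ are polynomial in $z$ and in the derivatives of $U$ of order at least two. It has nine independent solutions if and only if $\mathsf M_t-\mathsf N_x+[\mathsf M,\mathsf N]=0$.

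\emph{Step 2: compatibility.} Let $\cE$ be constant, so that the right side of \eqref{eq:lax} is zero. Write a nonzero element of $\mathcal I$ as $M_1L_1+M_2L_2$, with $r:=\max_j\operatorname{ord}M_j$ as small as possible. If the terms of order $r+3$ cancelled, the parts of order $r$ of $M_1,M_2$ would be $h\sigma_2,-h\sigma_1$ with $h\in\mathcal O[X,T]$, since $\sigma_1,\sigma_2$ are coprime. Subtracting $h(\partial_x,\partial_t)$ times the relation \eqref{eq:lax} would then lower $r$. Hence the principal symbol of every element of $\mathcal I$ lies in the ideal generated by $\sigma_1,\sigma_2$, and the nine derivatives are a basis of $\mathcal D/\mathcal I$. As $\partial_x$ and $\partial_t$ commute on this module, the curvature of \eqref{eq:system} vanishes.

If $\cE$ is not constant, choose a point where $d\cE\neq0$. By \eqref{eq:lax} every solution satisfies $\cE_x\psi_t=\cE_t\psi_x$, which is a nontrivial linear condition on the value of $\Psi$ at this point. So there are at most eight independent solutions. This proves (a).

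\emph{Step 3: the B\"acklund transformation.} Let $\cE[U]=e_0$, so that $\kappa=9z^2-3e_0$ is constant, and let $\psi\neq0$ be a solution. By \eqref{eq:Lx} and \eqref{eq:Lt}, $d(\Lambda\psi)=\kappa\,d\psi$. Hence
\[
I_1:=\kappa\psi-\Lambda\psi
\]
is a constant, which depends linearly on $\psi$. We work where $\psi\neq0$. Let $\widetilde U:=U+2\log\psi$ be the potential of $g$, let $\widetilde\Lambda$ be its operator, and put
\[
\chi:=1/\psi,\qquad Y:=\cE[\widetilde U]-e_0=g^{-2}\PC(D)g\cdot g .
\]
The polynomials $B_j$ are odd, so \eqref{eq:BT} is symmetric in $f$ and $g$. Therefore $\chi$ solves the linear system with the potential $\widetilde U$. The identities \eqref{eq:Lx} and \eqref{eq:Lt} hold for every potential, and they give
\[
d(\widetilde\Lambda\chi)=(\kappa-3Y)\,d\chi .
\]
Since $\PC$ is even, \eqref{eq:bell} evaluates $(fg)^{-1}\PC(D)g\cdot f$ in two ways, as $\chi\Lambda\psi$ and as $\psi\widetilde\Lambda\chi+Y$. Thus $\widetilde\Lambda\chi=\kappa\chi-I_1\chi^2-Y\chi$. Comparing the two formulas we find
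\[
\chi\,dY=2Y\,d\chi-2I_1\chi\,d\chi,\qquad\text{that is,}\qquad d(\psi^2Y)=2I_1\,d\psi .
\]
So $I_2:=f^{-2}\PC(D)g\cdot g-2I_1\psi$ is constant where $\psi\neq0$, and hence everywhere. It is a quadratic form in $g$. This proves (b). \qed

\begin{remark}[The spectral parameter]\label{rem:spectral}
For $f=1$ the matrices in \eqref{eq:system} are constant. Their joint eigenvalues are the common zeros $(X,T)$ of $B_1$ and $B_2$. Apart from the origin these are points of the curve
\[
6XB_1+TB_2=T^4+8X^3T-4cX^2+2aXT-bT^2=0,
\]
and each nonzero point of this curve occurs for exactly one value of $z$. A gauge transformation which depends on $z$ and on the derivatives of $U$ of order at least two is constant for $f=1$, so it preserves the eigenvalues. Hence no such transformation removes $z$.
\end{remark}

\section{Discussion: what remains}

\subsection*{Status}
On simple non-hyperplane components, Hirota integrability of a nonlinear equation is equivalent to the existence of theta-function solutions of all genera near the generic solitons. For the four families \eqref{eq:list} and their reductions these solutions exist in Nakamura's form. With Theorem~\ref{thm:C}, each of the four families has a Lax pair.

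\subsection*{Open cases}
(1) \emph{The abelian varieties.} The KP and BKP solutions come from Jacobians and Prym varieties. We do not know which abelian varieties occur for Hietarinta's equation. The quadratic form $I_2$ on the hyperplane $I_1=0$ suggests an orthogonal spectral problem of rank eight.

(2) \emph{Nakamura's form beyond the list.} The proof of Theorem~\ref{thm:B} works whenever the symbols $P^R$ satisfy the soliton conditions for all small $R$. The polynomial of Proposition~\ref{prop:ramani} is Hirota integrable on only one of its two components \cite{Ramani}. We have not proved that the soliton conditions on the whole dispersion variety are always sufficient.

(3) \emph{A general linear problem.} Proposition~\ref{prop:formal} uses only the dispersion variety and the phase factor. It would be interesting to construct a Lax pair from the same data.

\end{document}
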